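\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathsf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pin}{{\P\in\Pcal}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{A direct martingale proof of distribution-uniform convergence\\ to the Robbins-Siegmund distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waudby-Smith, Kennedy, and Ramdas proved that a confidence sequence built from Student's statistic has asymptotically exact coverage, uniformly over distributions with bounded $(2+\delta)$th moments and variances bounded away from zero. Their proof couples the data with Gaussian partial sums over an infinite horizon. We give an elementary proof under the same assumptions that uses no coupling, no invariance principle, and no Wiener process. When time is measured by the observed sum of squares, the classical mixture of exponentials is nearly a martingale for non-Gaussian data. Stopping it reduces the whole boundary-crossing problem to the central limit theorem at a single sample size, and also yields the formula for the limit. The argument covers the one-sided case at the same time, where it shows that the published limit needs a correction.
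\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A large-sample confidence interval for a mean rests on the law of Student's statistic $T_m$ at one sample size $m$. A confidence sequence may be inspected at every $k\geq m$, so it rests on the law of a supremum over an infinite horizon. Waudby-Smith, Kennedy, and Ramdas \cite{WKR}, henceforth WKR, showed that the same moment conditions control both, uniformly over a class $\Pcal$ of distributions:
\[
\underbrace{\P(T_m\leq x)\to\Phi(x)}_{\text{one sample size}}
\qquad\text{and}\qquad
\underbrace{\P\Big(\sup_{k\geq m}\big\{T_k^2-\log(k/m)\big\}\leq x\Big)\to\Psi(x)}_{\text{all sample sizes from $m$ onward}}.
\]
Here $\Psi(x)=1-2[1-\Phi(\sqrt x)+\sqrt x\,\phi(\sqrt x)]$, $x\geq0$, is the two-sided Robbins-Siegmund distribution function.

The proofs we know of the right-hand limit and its precursors have two stages. First the problem is solved for a Wiener process, where a mixture of exponential martingales gives the crossing probability exactly \cite{RS}. Then the answer is transferred to the data. For a single distribution with known variance, Robbins and Siegmund \cite{RS} make the transfer with Donsker's theorem and a separate estimate for the far end of the horizon. Waudby-Smith et al.\ \cite{WASKR} and Bibaut et al.\ \cite{BKL} use strong invariance principles. To make the transfer uniform in $\Pcal$, WKR combine a uniform Koml\'os-Major-Tusn\'ady coupling \cite{KMT}, a uniform strong law with a rate for the sample variance \cite{SLLN}, and a calculus of uniform almost-sure error terms. Recent work on bounded horizons \cite{MW} and on time series \cite{KS} also goes through a Wiener process.

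We dispense with the second stage by running the martingale argument on the data themselves. This gives the main theorem of WKR in full.

\begin{tcolorbox}
\begin{theorem}[Main theorem of WKR, in brief]
Let $X_1,X_2,\dots$ be i.i.d.\ under each $\Pin$, with $\sup_\Pin\EE_\P|X_1-\mu_\P|^{2+\delta}<\infty$ for some $\delta>0$ and $\inf_\Pin\sigma^2_\P>0$. Then for every $\alpha\in(0,1)$,
\[
\lim_{m\to\infty}\sup_\Pin\P\left(\exists k\geq m:\ |\widehat\mu_k-\mu_\P|>\widehat\sigma_k\sqrt{\frac{\Psi^{-1}(1-\alpha)+\log(k/m)}{k}}\right)=\alpha,
\]
and the corresponding anytime $p$-value is sharp, uniformly over the null.
\end{theorem}
\end{tcolorbox}

The proof turns on the expansion $e^{y-y^2/2}=1+y+O(|y|^3)$, which has no quadratic term. Let $S_k$ and $V_k$ be the sum and the sum of squares of the standardized data. By the expansion, $\exp(\lambda S_k-\lambda^2V_k/2)$ is a martingale up to a relative error $O(|\lambda|^p)$ per step, where $p=\min(2+\delta,3)$. Until its mixture over $\lambda$ crosses a given level, only $|\lambda|\lesssim\sqrt{\log k/k}$ matters. So the errors add up to at most a multiple of $\sum_{k\geq m}(\log k/k)^{p/2}$, the tail of a convergent series. The same sum bounds the overshoot. Ville's inequality \cite{Ville} therefore holds with equality in the limit, and only the law of the mixture at time $m$ remains to be found.

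\begin{remark}[On the origin of the ingredients]
Mixing over $\lambda$ with Lebesgue measure and conditioning at the starting time is the method of Robbins and Siegmund \cite{RS}. Mixtures of $\exp(\lambda S_k-\lambda^2V_k/2)$ are central to the theory of self-normalized processes \cite{dlPKL}. The expansion above is a real counterpart of the one in McLeish's proof of the martingale central limit theorem \cite{McLeish}. Splitting the slack in Ville's inequality into drift, overshoot, and a residual goes back to Wald's analysis of sequential tests and is set out in general by de la Pe\~na et al.\ \cite{VilleId}. Asymptotic Ville-type upper bounds appear in Chugg et al.\ \cite{Chugg} and Massiani et al.\ \cite{MSM}. What we add is the observation that all of the slack vanishes for this mixture, uniformly in $\Pcal$, and that this suffices for the exact limit.
\end{remark}

\subsection{Paper outline}
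\begin{itemize}
\item Section~\ref{sec:prelim} introduces the limit laws and the mixture. It states the key estimate (Proposition~\ref{prop:ville}) and the limit theorem (Theorem~\ref{thm:main}), which corresponds to Theorem~2.10 of WKR.
\item Section~\ref{sec:inference} reads off the confidence sequences and anytime $p$-values, which correspond to Theorems~1.2, 3.3, and~3.4 of WKR.
\item Appendix~\ref{app} contains complete proofs. They use no result from the papers cited above.
\end{itemize}

\subsection{Notation}
Under each $\Pin$, the observations $X_1,X_2,\dots$ are i.i.d.\ with mean $\mu_\P$ and variance $\sigma_\P^2$. We set
\[
\widehat\mu_k=\frac1k\sum_{i=1}^kX_i,\qquad
\widehat\sigma_k^2=\frac1k\sum_{i=1}^k(X_i-\widehat\mu_k)^2,\qquad
T_k=\frac{\sqrt k\,(\widehat\mu_k-\mu_\P)}{\widehat\sigma_k},
\]
with $0/0=0$ and $a/0=\pm\infty$ according to the sign of $a\neq0$. For the standardized data $Z_i=(X_i-\mu_\P)/\sigma_\P$, we set
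\[
S_k=\sum_{i=1}^kZ_i,\qquad V_k=\sum_{i=1}^kZ_i^2,\qquad U_k=S_k/\sqrt{V_k}.
\]
The letter $N$ denotes a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$. We write $\Rightarrow$ for convergence in distribution.

\section{Mathematical foundations and the limit theorem}\label{sec:prelim}

\subsection{Moment conditions and classical tools}

We work throughout under the assumption of WKR.

\begin{assumption}\label{ass}
For some $\delta>0$, $\ \sup_\Pin\EE_\P|X_1-\mu_\P|^{2+\delta}<\infty$ and $\inf_\Pin\sigma_\P^2>0$.
\end{assumption}

We need only its scale-free consequence
\[
K:=\sup_\Pin\EE_\P|Z_1|^p<\infty,\qquad\text{where } p:=\min(2+\delta,3)\in(2,3].
\]
Apart from routine facts such as Slutsky's theorem, we use three textbook results \cite{Durrett,vdV}.
\begin{itemize}
\item \emph{Lyapunov's central limit theorem.} If $K<\infty$, then $S_m/\sqrt m\Rightarrow N$ under $\P_m$, for any sequence $(\P_m)$ in $\Pcal$.
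\item \emph{Doob's inequality for sample means.} The averages $\overline Y_k$ of i.i.d.\ integrable variables form a reverse martingale, so $\P(\sup_{k\geq m}|\overline Y_k|>\eps)\leq\EE|\overline Y_m|/\eps$.
\item \emph{P\'olya's lemma.} If nonincreasing functions from $[0,\infty)$ to $[0,1]$ converge pointwise to a continuous function that vanishes at infinity, then they converge uniformly.
\end{itemize}
Doob's inequality gives the following case of Chung's uniform strong law \cite{Chung}, proved in Appendix~\ref{app:lln}. We need no rate of convergence for $V_k/k$.

\begin{lemma}\label{lem:lln}
For every $\eps>0$, $\ \lim_{m\to\infty}\sup_\Pin\P(\sup_{k\geq m}|V_k/k-1|>\eps)=0$.
\end{lemma}

\subsection{The Robbins-Siegmund distributions}

We treat two cases together: the \emph{two-sided} case $\Lambda=\RR$ and the \emph{one-sided} case $\Lambda=(0,\infty)$. Define
\[
H(u)=\int_\Lambda e^{yu}\phi(y)\,\dd y,\qquad
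h(u)=2\log H(u)=\begin{cases}u^2&\text{(two-sided)},\\ u^2+2\log\Phi(u)&\text{(one-sided)}.\end{cases}
\]
A subscript $+$ indicates that only the one-sided case is meant. Note that $h_+$ is an increasing bijection of $\RR$. The limiting tail probability will be
\[
Q(x)=\EE\big[1\wedge e^{-x/2}H(N)\big],\qquad x\in\RR.
\]
Equivalently, $Q$ is the tail of $h(N)$ plus an independent $\chi^2_2$ variable. Thus $Q$ is continuous and vanishes at infinity. It is strictly decreasing on $[0,\infty)$, and $Q_+$ is strictly decreasing on $\RR$.

\begin{proposition}[Closed forms]\label{prop:forms}
For $a\geq0$,
\[
Q(h(a))=\begin{cases}2\,[1-\Phi(a)+a\phi(a)]&\text{(two-sided)},\\[2pt] 1-\Phi(a)+\phi(a)\,[a+\phi(a)/\Phi(a)]&\text{(one-sided)}.\end{cases}
\]
\end{proposition}

The computation is in Appendix~\ref{app:forms}. In the two-sided case it says that $Q=1-\Psi$, where $\Psi=0$ on $(-\infty,0)$. In particular, $\Psi$ is the $\chi^2_3$ distribution function.

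\subsection{Ville's inequality as an asymptotic equality}

For $k\geq m$, define a random measure on $\Lambda$ and its total mass by
\begin{equation}\label{eq:M}
\nu_k(\dd\lambda)=\sqrt{\frac m{2\pi}}\,e^{\lambda S_k-\lambda^2V_k/2}\,\dd\lambda,
\qquad
M_k=\nu_k(\Lambda)=\sqrt{\frac m{V_k}}\,H(U_k).
\end{equation}
The last equality is the substitution $y=\lambda\sqrt{V_k}$, and $M_k=\infty$ if $V_k=0$. We suppress the dependence on $m$. A continuous nonnegative martingale that starts at $z$ and tends to zero exceeds $c$ with probability $1\wedge(z/c)$. The next result, proved in Appendix~\ref{app:ville}, says that $(M_k)_{k\geq m}$ obeys this rule in the limit.

\begin{proposition}\label{prop:ville}
Under Assumption~\ref{ass}, for every $c>0$,
\[
\lim_{m\to\infty}\sup_\Pin\Big|\P(\exists k\geq m:M_k>c)-\EE_\P\big[1\wedge(M_m/c)\big]\Big|=0.
\]
\end{proposition}

\subsection{Time-, quantile-, and distribution-uniform convergence}

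\begin{theorem}\label{thm:main}
Let $\zeta_m=\sup_{k\geq m}\{h(T_k)-\log(k/m)\}$. Under Assumption~\ref{ass}, in both the two-sided and the one-sided case,
\[
\lim_{m\to\infty}\sup_\Pin\sup_{x>0}\big|\P(\zeta_m\geq x)-Q(x)\big|=0,
\]
and the same holds with $\P(\zeta_m>x)$ in place of $\P(\zeta_m\geq x)$.
\end{theorem}

In the two-sided case $\P(\zeta_m\geq0)=1=Q(0)$, so $x=0$ may be included. This is exactly the two-sided statement of Theorem~2.10 of WKR. We sketch the argument here and give the full proof in Appendix~\ref{app:main}.

\begin{proof}[Proof sketch]
By \eqref{eq:M}, $2\log M_k=h(U_k)-\log(k/m)-\log(V_k/k)$. The last term is uniformly small by Lemma~\ref{lem:lln}, and replacing $U_k$ by $T_k$ moves the boundary by $O(\log^2k/k)$. Hence $\P(\zeta_m>x)$ is close to the probability that some $M_k$ exceeds $e^{x/2}$. By Proposition~\ref{prop:ville}, this is close to $\EE_\P[1\wedge e^{-x/2}M_m]$, which tends to $Q(x)$ by the central limit theorem.
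\end{proof}

\begin{remark}[On the one-sided limit in WKR]\label{rem:onesided}
WKR use $h_+(T_k\vee0)\vee0=h_+(T_k)\vee0$ in place of $h_+(T_k)$. This replaces $\zeta_m$ by $\zeta_m\vee0$ and changes nothing at levels $x>0$. They state the limit as $1-\Psi_+(x)$, which is the one-sided expression in Proposition~\ref{prop:forms} at $a=\sqrt x$. But the level $x$ corresponds to $a=h_+^{-1}(x)$, as it does in \cite{RS}. Since $h_+(\sqrt x)<x$,
\[
Q_+(x)<Q_+\big(h_+(\sqrt x)\big)=1-\Psi_+(x)\qquad\text{for all }x>0.
\]
At $x=1$ the two sides are about $0.418$ and $0.470$. So the one-sided limit is incorrect as printed, and Theorem~\ref{thm:main} is its corrected form. The one-sided $p$-value calibrated by $\Psi_+$ remains valid, but it is conservative.
\end{remark}

\section{Distribution-uniform anytime-valid inference}\label{sec:inference}

Let $T_k^0=\sqrt k\,\widehat\mu_k/\widehat\sigma_k$. In either case, define for $k\geq m$ the $p$-value
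\[
\overline p_k^{(m)}=Q\big(h(T_k^0)-\log(k/m)\big).
\]
In the two-sided case this equals $1-\Psi(k\widehat\mu_k^2/\widehat\sigma_k^2-\log(k/m))$. Define also the closed interval
\[
\overline C_k^{(m)}(\alpha)=\widehat\mu_k\pm\widehat\sigma_k\sqrt{[\Psi^{-1}(1-\alpha)+\log(k/m)]/k}.
\]

\begin{theorem}[Two- and one-sided inference]\label{thm:inference}
Suppose that Assumption~\ref{ass} holds. In (ii) and (iii), suppose also that some $\Pin$ has mean zero.
\begin{enumerate}
\item[(i)] For $\alpha\in(0,1)$,
$\displaystyle\ \lim_{m\to\infty}\sup_\Pin\P\big(\exists k\geq m:\mu_\P\notin\overline C_k^{(m)}(\alpha)\big)=\alpha$.
\item[(ii)] In the two-sided case, for $\alpha\in(0,1)$,
$\displaystyle\ \lim_{m\to\infty}\sup_{\Pin:\,\mu_\P=0}\P\big(\exists k\geq m:\overline p_k^{(m)}\leq\alpha\big)=\alpha$.
\item[(iii)] In the one-sided case, for $\alpha\in(0,1/2]$,
$\displaystyle\ \lim_{m\to\infty}\sup_{\Pin:\,\mu_\P\leq0}\P\big(\exists k\geq m:\overline p_k^{(m)}\leq\alpha\big)=\alpha$.
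\end{enumerate}
The convergence is uniform in $\alpha$. If no $\Pin$ has mean zero, (iii) still holds as an upper bound on the limit superior.
\end{theorem}

Each part is a restatement of Theorem~\ref{thm:main}; see Appendix~\ref{app:inference}.

\section{Summary \& discussion}

The time-uniform limit theorem follows from the ordinary central limit theorem at the starting time and one stopping argument. Using the sum of squares as the clock cancels the second-order term in every step, so the variance never has to be estimated at a rate. The extra $\delta$ in the moment condition makes the remaining errors summable. Uniformity over $\Pcal$ takes no further work, because the bounds depend on $\P$ only through $K$.

We have not revisited the application to conditional independence testing in WKR. The bound \eqref{eq:final} below is nonasymptotic, and its drift and overshoot terms use only conditional moments. It may therefore be a useful starting point for rates of convergence and for martingale-dependent data.

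\appendix
\section{Proofs of the main results}\label{app}

\subsection{Proof of Lemma~\ref{lem:lln}}\label{app:lln}
\begin{proof}
By Doob's inequality, the probability is at most $\EE_\P|V_m/m-1|/\eps$. Write $Z_i^2=(Z_i^2\wedge b)+(Z_i^2-b)_+$. The first part has variance at most $b\,\EE_\P Z_i^2=b$, and the second has mean at most $Kb^{1-p/2}$. Hence $\EE_\P|V_m/m-1|\leq\sqrt{b/m}+2Kb^{1-p/2}$. Take $b=\sqrt m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:forms}}\label{app:forms}
\begin{proof}
We have
\[
Q(h(a))=\Pr\big(H(N)>H(a)\big)+\frac1{H(a)}\int_{\{u:\,H(u)\leq H(a)\}}H(u)\phi(u)\,\dd u.
\]
In the two-sided case the domain is $[-a,a]$, the integrand is $\phi(0)$, and $\phi(0)/H(a)=\phi(a)$. In the one-sided case the domain is $(-\infty,a]$, the integrand is $\phi(0)\Phi(u)$, and $\phi(0)/H(a)=\phi(a)/\Phi(a)$. It remains to use $\int_{-\infty}^a\Phi(u)\,\dd u=a\Phi(a)+\phi(a)$.
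\end{proof}

\subsection{Proof of Proposition~\ref{prop:ville}}\label{app:ville}
\begin{proof}
Fix $\Pin$ and $m\geq2$, and let $\Fcal_k=\sigma(Z_1,\dots,Z_k)$. Constants $C$ depend only on $c$ and $p$. Define
\[
\tau=\inf\big\{k\geq m:\ M_k>c\ \text{ or }\ |V_k/k-1|>1/2\big\},
\qquad
J_k=\int_\Lambda|\lambda|^p\,\nu_k(\dd\lambda).
\]

\paragraph{Step I: Before $\tau$, only small $\lambda$ matter.}
Suppose $m\leq k<\tau$. Put $u=|U_k|$ in the two-sided case and $u=U_k\vee0$ in the one-sided case. In both, $e^{u^2/2}\leq1+2H(U_k)$. Since $m/V_k\leq2$ and $M_k\leq c$, it follows that
\[
\sqrt{m/V_k}\;e^{u^2/2}\leq\sqrt2+2c,
\qquad\text{and hence}\qquad u^2\leq C\log k,
\]
because $V_k\leq3k/2$. Substitute $y=\lambda\sqrt{V_k}$, use $e^{yu}\phi(y)=e^{u^2/2}\phi(y-u)$, and recall that $V_k\geq k/2$:
\[
J_k\leq\frac{\sqrt{m/V_k}}{V_k^{p/2}}\int_\RR|y|^pe^{yu}\phi(y)\,\dd y
=\frac{\sqrt{m/V_k}\;e^{u^2/2}}{V_k^{p/2}}\int_\RR|u+y|^p\phi(y)\,\dd y
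\leq C\Big(\frac{\log k}k\Big)^{p/2}.
\]
As $p>2$, we conclude that
\begin{equation}\label{eq:D}
K\sum_{k\geq m}\EE_\P\big[J_k\ind\{\tau>k\}\big]\leq D_m:=CK\sum_{k\geq m}\Big(\frac{\log k}k\Big)^{p/2}\longrightarrow0.
\end{equation}

\paragraph{Step II: $J_k$ bounds both the drift and the overshoot.}
The function $\rho(y)=e^{y-y^2/2}$ satisfies
\begin{equation}\label{eq:rho}
|\rho(y)-1-y|\leq2|y|^p\qquad\text{and}\qquad\rho(y)-1\leq|y|\qquad\text{for all }y\in\RR.
\end{equation}
For $|y|\geq1$, the first bound holds because $0<\rho\leq\sqrt e$. For $|y|\leq1$, it follows from Taylor's theorem, since $\rho(0)=\rho'(0)=1$ and $|\rho''(y)|=|y(y-2)|\rho(y)\leq5|y|$. The second bound is trivial for $y<0$, and for $y\geq0$ it is the inequality $y-y^2/2\leq\log(1+y)$.

On $\{\tau>k\}$ the measure $\nu_k$ has mass at most $c$, and
\[
M_{k+1}-M_k=\int_\Lambda\big[\rho(\lambda Z_{k+1})-1\big]\,\nu_k(\dd\lambda).
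\]
Since $Z_{k+1}$ has mean zero and is independent of $\Fcal_k$, the first bound in \eqref{eq:rho} gives
\begin{equation}\label{eq:drift}
\big|\EE_\P[M_{k+1}-M_k\mid\Fcal_k]\big|\leq2KJ_k\qquad\text{on }\{\tau>k\}.
\end{equation}
The second bound and H\"older's inequality give
\begin{equation}\label{eq:over}
(M_{k+1}-c)_+^p\leq\Big(|Z_{k+1}|\int_\Lambda|\lambda|\,\nu_k(\dd\lambda)\Big)^p\leq c^{p-1}|Z_{k+1}|^pJ_k\qquad\text{on }\{\tau>k\}.
\end{equation}

\paragraph{Step III: Stopping at $\tau$.}
For $n>m$, telescoping gives
\[
c\wedge M_{\tau\wedge n}-c\wedge M_m
=\sum_{k=m}^{n-1}\ind\{\tau>k\}(M_{k+1}-M_k)-\sum_{k=m}^{n-1}\ind\{\tau>k\}(M_{k+1}-c)_+.
\]
By \eqref{eq:D} and \eqref{eq:drift}, the expectation of the first sum is at most $2D_m$ in absolute value. The second sum has at most one nonzero term, so its $p$th power is the sum of the $p$th powers of its terms. By \eqref{eq:D}, \eqref{eq:over}, and Jensen's inequality, its expectation is at most $(c^{p-1}D_m)^{1/p}$.

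Now let $n\to\infty$ with $m$ and $\P$ fixed. Since $V_n/n\to1$ and $U_n$ is bounded in probability, \eqref{eq:M} shows that $M_n\to0$ in probability. By bounded convergence,
\[
\EE_\P[c\wedge M_{\tau\wedge n}]\longrightarrow\EE_\P\big[(c\wedge M_\tau)\ind\{\tau<\infty\}\big].
\]
The variable on the right lies in $[0,c]$. It equals $c\,\ind\{\exists k\geq m:M_k>c\}$ unless $\sup_{k\geq m}|V_k/k-1|>1/2$. Dividing by $c$, we obtain
\begin{equation}\label{eq:final}
\Big|\P(\exists k\geq m:M_k>c)-\EE_\P\Big[1\wedge\frac{M_m}c\Big]\Big|
\leq\frac{2D_m}c+\Big(\frac{D_m}c\Big)^{1/p}+\P\Big(\sup_{k\geq m}\Big|\frac{V_k}k-1\Big|>\frac12\Big).
\end{equation}
The right-hand side vanishes uniformly in $\Pin$ by \eqref{eq:D} and Lemma~\ref{lem:lln}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
Let $(\P_m)$ be any sequence in $\Pcal$. Fix $x\geq0$ and $\eps>0$.

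\paragraph{Step I: The central limit theorem at time $m$.}
Under $\P_m$, Lyapunov's theorem and Lemma~\ref{lem:lln} give $S_m/\sqrt m\Rightarrow N$ and $V_m/m\to1$ in probability. Hence $M_m\Rightarrow H(N)$ by \eqref{eq:M}. Proposition~\ref{prop:ville} with $c=e^{y/2}$ now yields
\begin{equation}\label{eq:Mlimit}
\P_m(\exists k\geq m:2\log M_k>y)\longrightarrow Q(y)\qquad\text{for every }y\in\RR.
\end{equation}

\paragraph{Step II: Studentization barely moves the boundary.}
For $k\geq m$, let $r_k\geq0$ solve $h(r_k)=x+\log(k/m)$, and put $s_k=r_k/\sqrt{1+r_k^2/k}$. When $V_k>0$ we have $T_k=U_k/\sqrt{1-U_k^2/k}$. This is an odd increasing function of $U_k$ that sends $s_k$ to $r_k$. Therefore
\[
h(T_k)>h(r_k)\iff h(U_k)>h(s_k).
\]
On $[0,\infty)$, we have $h(u)\geq u^2-\log4$ and $0\leq h'(u)\leq2u+2$. Thus $r_k^2\leq x+\log(4k)$. Since $0\leq r_k-s_k\leq r_k^3/(2k)$, the deterministic shift $e_k:=h(r_k)-h(s_k)$ satisfies
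\[
0\leq e_k\leq(r_k+1)r_k^3/k\leq\eps\qquad\text{for all }k\geq m,
\]
once $m$ is large. In terms of $2\log M_k=h(U_k)-\log(k/m)-\log(V_k/k)$, the equivalence above reads
\begin{equation}\label{eq:equiv}
h(T_k)-\log(k/m)>x\iff2\log M_k>x-e_k-\log(V_k/k).
\end{equation}

\paragraph{Step III: Conclusion.}
By Lemma~\ref{lem:lln}, with $\P_m$-probability tending to one, $|\log(V_k/k)|\leq\eps$ for all $k\geq m$. On that event, every threshold on the right of \eqref{eq:equiv} lies in $[x-2\eps,\,x+\eps]$. So \eqref{eq:Mlimit} gives
\[
Q(x+\eps)\leq\liminf_{m\to\infty}\P_m(\zeta_m>x)\leq\limsup_{m\to\infty}\P_m(\zeta_m>x)\leq Q(x-2\eps).
\]
Letting $\eps\downarrow0$ shows that $\P_m(\zeta_m>x)\to Q(x)$. By P\'olya's lemma, the convergence is uniform in $x\geq0$. Taking left limits in $x$ gives the same for $\P_m(\zeta_m\geq x)$, uniformly in $x>0$. Finally, the sequence $(\P_m)$ was arbitrary, so we may choose $\P_m$ to come within $1/m$ of the supremum over $\Pcal$. This proves the theorem.
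\end{proof}

\subsection{Proof of Theorem~\ref{thm:inference}}\label{app:inference}
\begin{proof}
Let $x_\alpha$ solve $Q(x_\alpha)=\alpha$. Then $x_\alpha>0$, because $Q(0)=1$ in the two-sided case and $Q_+(0)\approx0.578>1/2$ in the one-sided case. The event in (i) is the two-sided event $\{\zeta_m>x_\alpha\}$. If $\mu_\P=0$, then $T_k^0=T_k$, and in either case
\[
\{\zeta_m>x_\alpha\}\subseteq\{\exists k\geq m:\overline p_k^{(m)}\leq\alpha\}\subseteq\{\zeta_m\geq x_\alpha\}.
\]
In the one-sided case the second inclusion also holds when $\mu_\P<0$, because $T_k^0\leq T_k$ and $h_+$ is increasing. By Theorem~\ref{thm:main}, the probabilities of the two outer events tend to $\alpha$, uniformly in $\P$ and $\alpha$. All the claims follow.
\end{proof}

\end{document}
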